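# The sharp Davidson–Donsig theorem and its extension to Schatten classes with p < 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a nonnegative matrix, and let $M(A)^2$ be the supremum of $\sum_{R\times C}a_{ij}^2/(|R|+|C|)$ over finite rectangles. Davidson and Donsig proved that the largest norm of a Schur multiplier dominated by $A$ lies between $M(A)/4$ and $2M(A)$. We prove that it lies between $M(A)$ and $2M(A)$, and that both constants are optimal. The lower bound holds on average over random real signs, and it holds for $A$ itself if the support of $A$ has no four-cycle. This also gives both optimal constants in a theorem of Balla, Hambardzumyan and Tomon. Finally, for $0<p<1$, we characterise the matrices $A$ such that every matrix dominated by $A$ is a Schur multiplier of the Schatten class $\mathcal S_p$.

## 1. Introduction

Matrices are indexed by $I\times J$, where $I$ and $J$ are disjoint finite or countable sets. The entrywise product is written $S\circ T$, and $\gamma_2(S)$ denotes the norm of $T\mapsto S\circ T$ on bounded operators.

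Let $A=[a_{ij}]$ have nonnegative entries. A complex matrix $S$ is *dominated* by $A$ if $|s_{ij}|\le a_{ij}$ for all $i,j$. Put
$$
\mathfrak s(A)=\sup\{\gamma_2(S): S\text{ dominated by }A\},\qquad
M(A)^2=\sup_{R,C}\frac{\sum_{i\in R,\,j\in C}a_{ij}^2}{|R|+|C|},
$$
where $R\subset I$ and $C\subset J$ are finite and nonempty. We identify a *pattern* $P\subset I\times J$ with its 0–1 matrix and with a bipartite graph on $I\cup J$.

### 1.1 Previous results

For a nonempty pattern $P$, let $m$ be the least integer such that $P$ is the union of a set with at most $m$ entries in each row and a set with at most $m$ entries in each column. The main theorem of Davidson and Donsig [DD, Theorems 2.3 and 2.4] states that $m=\lceil M(P)^2\rceil$ and
$$
\tfrac14\sqrt m\le \mathfrak s(P)\le 2\sqrt m,\qquad \tfrac14M(A)\le \mathfrak s(A)\le 2M(A). \tag{1}
$$
The qualitative statement goes back to Varopoulos [V].

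The best lower constant that I know how to obtain from the literature is $1/\sqrt2$. Let $z_{ij}$ be independent and uniform on the unit circle. Pisier [P1, Theorem 2.2 and Remark 2.3] showed that $A=B+B'$, where the rows of $B$ and the columns of $B'$ have $\ell^2$ norm at most $K=\mathbb E\gamma_2(z\circ A)$. The Hilbert–Schmidt norm of $A$ on $R\times C$ is then at most $K(\sqrt{|R|}+\sqrt{|C|})$, so
$$
\mathfrak s(A)\ge M(A)/\sqrt2. \tag{2}
$$
The noncommutative Khintchine inequalities of Haagerup and Musat [HM], used with the test vectors of [DD], also give (2). For real signs they give $M(A)/\sqrt3$.

The factor $\sqrt2$ cannot be removed from the deduction of (2). The $n\times n$ all-ones matrix splits as $B+B'$ with bounds $\sqrt n/2$, whereas $M=\sqrt{n/2}$. In general, $M(A)$ is the optimal bound for splittings $a_{ij}^2=b_{ij}^2+b_{ij}'^2$, which are the ones constructed in [DD], and not for additive splittings.

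Two recent results are also relevant.

* Balla, Hambardzumyan and Tomon [BHT, Theorem 1.5] proved that a finite pattern with no four-cycle and with degeneracy $d$ satisfies $\gamma_2(P)=\Theta(\sqrt d)$. The degeneracy is the largest minimum degree of a subgraph.
* McDonald, Sukochev and Zanin [MSZ, Theorem 2.3] studied Schur bounded patterns for other ideals. For $\mathcal S_p$ with $0<p<1$, they showed that these are exactly the patterns covered by finitely many rows and columns. Their theorem does not treat general dominating matrices $A$.

### 1.2 New results

Call a random array $\varepsilon=[\varepsilon_{ij}]$ of complex numbers of modulus one *admissible for $A$* if
$$
\mathbb E\,\varepsilon_{ij}\,\overline{\varepsilon_{i'j}}\,\varepsilon_{i'j'}\,\overline{\varepsilon_{ij'}}=0
$$
whenever $i\ne i'$, $j\ne j'$ and $a_{ij}a_{i'j}a_{i'j'}a_{ij'}\neq0$. The following arrays are admissible:

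* independent, or merely four-wise independent, uniform signs $\pm1$;
* $\varepsilon_{gh}=z_{g^{-1}h}$, when $I$ and $J$ are copies of a group and the $z_g$ are independent and uniform on the circle (the Herz–Schur setting of [P1]);
* the constant array $1$, when the support of $A$ has no four-cycle.

**Theorem 1.** *For every nonnegative matrix $A$ and every array $\varepsilon$ admissible for $A$,*
$$
M(A)\le \mathbb E\,\gamma_2(\varepsilon\circ A)\le \mathfrak s(A)\le 2M(A).
$$
*Both constants are optimal. For every integer $m\ge1$ there are patterns $P_m^-$ and $P_m^+$ without four-cycles such that*
$$
M(P_m^\pm)=\sqrt m,\qquad \gamma_2(P_m^-)=\mathfrak s(P_m^-)=\sqrt m,\qquad \gamma_2(P_m^+)=\mathfrak s(P_m^+)=2\sqrt m .
$$

The new inequality is the first one; the last is from [DD]. That the ratio $2$ can occur also follows from the formula for radial multipliers on trees in [HSS].

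**Corollary 2.** *If a pattern $P$ has finite parameter $m$ as in (1), then*
$$\sqrt{m-1}<\mathfrak s(P)\le2\sqrt m,$$
*and the lower bound is witnessed by a matrix with entries $\pm1$ on $P$. For every $m$, both values $\sqrt m$ and $2\sqrt m$ occur.*

Thus $\mathfrak s(P)\le K$ implies $m\le\lceil K^2\rceil$, which is optimal whenever $K^2$ is an integer. The bounds from (1) and (2) are $16K^2$ and $\lceil 2K^2\rceil$.

**Corollary 3.** *A finite pattern $P$ with no four-cycle and with degeneracy $d$ satisfies*
$$\sqrt{d/2}\le\gamma_2(P)\le2\sqrt d .$$
*Both constants $1/\sqrt2$ and $2$ are optimal.*

Our second theorem extends the full weighted statement of Davidson and Donsig below the trace class. Let $0<p<1$ and $r=p/(1-p)$. Write $\|\cdot\|_p$ for the Schatten quasi-norm and $D_\alpha$ for the diagonal matrix with diagonal $\alpha$. Define
$$
\|S\|_{\mathfrak M_p}=\sup\{\|S\circ T\|_p: T\text{ finitely supported},\ \|T\|_p\le1\}.
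$$
Let $\mathfrak s_p(A)$ be the supremum of $\|S\|_{\mathfrak M_p}$ over all $S$ dominated by $A$. Let $M_p(A)$ be the infimum of $\|\alpha\|_{\ell^r}$ over all $\alpha:I\cup J\to(0,\infty)$ such that
$$
\sum_{i\in R,\,j\in C}\frac{a_{ij}^2}{\max(\alpha_i,\alpha_j)^2}\le |R|+|C|\qquad\text{for all finite }R,C. \tag{3}
$$
For $p=1$ and $r=\infty$, this definition gives $M(A)$.

**Theorem 4.** *Let $0<p<1$. The following are equivalent.*

(a) *Every $S$ dominated by $A$ has $\|S\|_{\mathfrak M_p}<\infty$.*

(b) *$A=BD_\beta+D_{\beta'}B'$, where $\beta\in\ell^r(J)$, $\beta'\in\ell^r(I)$, and the rows of $B$ and the columns of $B'$ are uniformly bounded in $\ell^2$.*

(c) *$M_p(A)<\infty$.*

*Moreover, for independent uniform signs $\varepsilon_{ij}=\pm1$ and $c_p=\sqrt{8p}\cdot16^{-1/p}$,*
$$
c_pM_p(A)\le\big(\mathbb E\|\varepsilon\circ A\|_{\mathfrak M_p}^p\big)^{1/p}\le\mathfrak s_p(A)\le4M_p(A).
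$$

For a pattern, (3) forces $\max(\alpha_i,\alpha_j)\ge1/\sqrt2$ at every entry, so the pattern is covered by finitely many rows and columns. This recovers the $\mathcal S_p$ case of [MSZ]. For diagonal $A$, Theorem 4 gives the $\ell^r$ criterion of Aleksandrov and Peller [AP, Theorem 4.1]. I do not claim that the constants in Theorem 4 are optimal, and the range $1<p<\infty$ is not addressed here.

### 1.3 Method and standard facts

Bounding a trace norm from below by second and fourth moments is classical. It is used in [HM] and, for patterns without four-cycles, in [C+] and [BHT]. The difficulty is to avoid any loss when the rows and columns have very different sizes. We do this by testing the multiplier on vertex weights that solve the Zermelo (Bradley–Terry) equations on a densest submatrix. For these weights the moment estimate sums exactly.

We use the following standard facts; see [P2, Chapter 5]. The number $\gamma_2(S)$ is the infimum, over factorisations $S=XY$, of the supremum of the row norms of $X$ times the supremum of the column norms of $Y$. In particular, it is at most the supremum of the row norms of $S$, and likewise for columns. It is the supremum of $\gamma_2$ over the finite submatrices of $S$. By duality it is also the multiplier norm on $\mathcal S_1$, so
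$$
\|D_uSD_v\|_1\le\gamma_2(S)\,\|u\|_2\|v\|_2. \tag{4}
$$
We also use Hölder's inequality for Schatten classes, and the inequality $\|X+Y\|_p^p\le\|X\|_p^p+\|Y\|_p^p$ for $p\le1$.

For finite $U\subset I\cup J$, write
$$w(U)=\sum_{i\in U\cap I,\ j\in U\cap J}a_{ij}^2 .$$
Then $M(A)^2=\sup_{U\neq\emptyset} w(U)/|U|$. The letters $i$ and $j$ always denote a row and a column, and an index $v$ may denote either.

## 2. The inequalities in Theorem 1

### 2.1 A weighted fourth moment inequality

**Lemma 5.** *Let $x=[x_{ij}]$ be a finite nonnegative matrix, and let $\varepsilon$ be admissible for $x$. Put $\rho_i=\sum_jx_{ij}^2$ and $\rho_j=\sum_ix_{ij}^2$. For any numbers $\lambda_v\ge0$, the matrix $Z=[(\lambda_i+\lambda_j)\varepsilon_{ij}x_{ij}]$ satisfies*
$$
\mathbb E\|Z\|_1\ge\frac12\sum_{i,j}(\lambda_i+\lambda_j)\,x_{ij}^2\,(3-\rho_i-\rho_j).
$$

*Proof.* Let $X=\varepsilon\circ x$, with polar decomposition $X=W|X|$. Then $Z=\Lambda_IX+X\Lambda_J$, where $\Lambda_I$ and $\Lambda_J$ are diagonal with entries $\lambda_i$ and $\lambda_j$. Since $W^*X=|X|$ and $XW^*=|X^*|$,
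$$
\|Z\|_1\ge\operatorname{Tr}(W^*Z)=\sum_i\lambda_i|X^*|_{ii}+\sum_j\lambda_j|X|_{jj}. \tag{5}
$$

We have $(XX^*)_{ii}=\rho_i$. By admissibility,
$$
\begin{aligned}
\mathbb E\big((XX^*)^2\big)_{ii}
&=\sum_{i'}\mathbb E\Big|\sum_jX_{ij}\overline{X_{i'j}}\Big|^2\\
&=\rho_i^2+\sum_{i'\ne i}\sum_jx_{ij}^2x_{i'j}^2
\ \le\ \sum_jx_{ij}^2(\rho_i+\rho_j).
\end{aligned} \tag{6}
$$
For $t\ge0$ we have $2t-3t^2+t^4=t(t-1)^2(t+2)\ge0$. Hence $2|X^*|\ge3XX^*-(XX^*)^2$ as operators, and
$$
\mathbb E|X^*|_{ii}\ge\frac12\sum_jx_{ij}^2(3-\rho_i-\rho_j).
$$
In the same way, $\mathbb E|X|_{jj}\ge\frac12\sum_ix_{ij}^2(3-\rho_i-\rho_j)$. Take expectations in (5) and insert these two bounds. ∎

### 2.2 The weights

The next lemma is a form of the existence theorem of Zermelo [Z] and Ford [F] for paired comparisons. We include a proof.

**Lemma 6.** *Suppose that $V=I\cup J$ is finite, that $w(V)=|V|$, and that $w(U)<|U|$ for every nonempty proper subset $U$ of $V$. Then there are numbers $\lambda_v>0$ such that*
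$$
\sum_ja_{ij}^2\frac{\lambda_j}{\lambda_i+\lambda_j}=1\quad(i\in I),\qquad
\sum_ia_{ij}^2\frac{\lambda_i}{\lambda_i+\lambda_j}=1\quad(j\in J). \tag{7}
$$

*Proof.* For $t\in\mathbb R^V$ let
$$
F(t)=\sum_{i,j}a_{ij}^2\log(e^{t_i}+e^{t_j})-\sum_vt_v .
$$
Since $w(V)=|V|$, adding a constant to all coordinates does not change $F$.

Suppose that $\max_vt_v=0$. For $y>0$, the set $U_y=\{v:t_v<-y\}$ is a proper subset of $V$. Let $\delta>0$ be the minimum of $|U|-w(U)$ over nonempty proper subsets. Then
$$
F(t)\ge\sum_{i,j}a_{ij}^2\max(t_i,t_j)-\sum_vt_v=\int_0^\infty\big(|U_y|-w(U_y)\big)\,dy\ge\delta\max_v|t_v| .
$$
So $F$ attains its minimum on the closed set $\{\max_v t_v=0\}$, and this is a global minimum on $\mathbb R^V$. At that point, the equations $\nabla F=0$ are (7) with $\lambda_v=e^{-t_v}$. ∎

### 2.3 The lower bound

Admissibility passes to submatrices, and both $M$ and $\gamma_2$ are suprema over finite submatrices. We may therefore assume that $A$ is finite and nonzero, and by scaling that $M(A)=1$.

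Choose an inclusion-minimal nonempty set $V$ with $w(V)=|V|$, and restrict $A$ to the rows and columns in $V$. This does not increase $\gamma_2(\varepsilon\circ A)$, and Lemma 6 now applies. With its weights, define
$$
x_{ij}=a_{ij}\frac{\sqrt{\lambda_i\lambda_j}}{\lambda_i+\lambda_j},\qquad
k_{ij}=(\lambda_i+\lambda_j)x_{ij}^2=a_{ij}^2\frac{\lambda_i\lambda_j}{\lambda_i+\lambda_j}.
$$
Equations (7) say that
$$
\sum_jk_{ij}=\lambda_i,\qquad\sum_ik_{ij}=\lambda_j. \tag{8}
$$
They are unchanged when $\lambda$ is multiplied by a positive constant. So we may normalise to
$$\sum_i\lambda_i=\sum_j\lambda_j=\sum_{i,j}k_{ij}=1 .$$

Let $\rho$ be as in Lemma 5. By (8), and then by the definition of $\rho$,
$$
\sum_{i,j}k_{ij}(\rho_i+\rho_j)=\sum_i\lambda_i\rho_i+\sum_j\lambda_j\rho_j=\sum_{i,j}(\lambda_i+\lambda_j)x_{ij}^2=1 .
$$
The matrix $Z$ of Lemma 5 has entries $\sqrt{\lambda_i}\,\varepsilon_{ij}a_{ij}\sqrt{\lambda_j}$, and $(\sqrt{\lambda_i})_i$ and $(\sqrt{\lambda_j})_j$ are unit vectors. By (4) and Lemma 5,
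$$
\mathbb E\gamma_2(\varepsilon\circ A)\ge\mathbb E\|Z\|_1\ge\frac12\sum_{i,j}k_{ij}(3-\rho_i-\rho_j)=\frac{3-1}2=M(A).
$$
This proves the first inequality of Theorem 1. The second is immediate.

### 2.4 The upper bound

For completeness, here is a short proof of the upper bound of [DD]. We may assume that $A$ is finite.

For $\theta\in[0,1]^{I\times J}$, give row $i$ the load $\sum_j\theta_{ij}a_{ij}^2$ and column $j$ the load $\sum_i(1-\theta_{ij})a_{ij}^2$. Let $\pi$ range over probability vectors on $I\cup J$. By the minimax theorem, the least possible maximum load is
$$
\max_\pi\sum_{i,j}a_{ij}^2\min(\pi_i,\pi_j)=\max_\pi\int_0^\infty w(\{v:\pi_v>y\})\,dy\le M(A)^2 .
$$
Take an optimal $\theta$, and let $S$ be dominated by $A$. The rows of $\theta\circ S$ and the columns of $S-\theta\circ S$ have norm at most $M(A)$. Hence $\gamma_2(S)\le2M(A)$. ∎

## 3. Optimality and the corollaries

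### 3.1 A family of graphs

Fix integers $m,N,L\ge1$. There is a finite graph with layers $V_0,\dots,V_L$ and the following properties:

* edges join only consecutive layers, and there is no four-cycle;
* for $0\le k<L$, each vertex of $V_{k+1}$ has $m$ neighbours in $V_k$, and each vertex of $V_k$ has $mN$ neighbours in $V_{k+1}$.

To construct it, start with the complete rooted $N$-ary tree of depth $L$. Replace each vertex by $m$ copies and each edge by $K_{m,m}$. The resulting graph $G_0$ has the required layers and degrees.

Now pass to the covering graph with vertices $(v,g)$, where $v\in V(G_0)$ and $g\in\mathbb F_2^{E(G_0)}$. For each edge $e=uv$ of $G_0$, join $(u,g)$ to $(v,g+1_e)$. The layer structure and the degrees are preserved. A four-cycle in the cover would project to a four-cycle of $G_0$ whose four distinct edges satisfy $\sum 1_e=0$, which is impossible.

Let $P=P(m,N,L)$ be the pattern of this graph, with the even layers as rows and the odd layers as columns. Put $n_k=|V_k|$, so that $n_{k+1}=Nn_k$. Then
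$$
\frac{mN}{N+1}\le M(P)^2\le m. \tag{9}
$$
The lower bound comes from the set $V_0\cup V_1$. For the upper bound, charge each edge to its endpoint in the higher layer.

The degeneracy of $P$ is $m$. Indeed, the minimum degree is $m$, and in any subgraph a vertex in the highest occupied layer has degree at most $m$.

**Lemma 7.** *We have*
$$
\gamma_2(P(m,N,L))\ge\frac{2L}{L+1}\sqrt m\,\Big(\sqrt{\tfrac N{N+1}}-\tfrac1{\sqrt N}\Big).
$$

*Proof.* Let $H$ be the symmetric adjacency matrix of the graph, with weight $(n_kn_{k+1})^{-1/2}$ on the edges between $V_k$ and $V_{k+1}$. Apply (4) to the row and column vectors equal to $n_k^{-1/2}$ on $V_k$. Their squared norms sum to $L+1$, so
$$\|H\|_1\le(L+1)\gamma_2(P).$$

Let $Z_k:\ell^2(V_k)\to\ell^2(V_{k+1})$ be the corresponding block of $H$. Counting entries, and using (6) with $\varepsilon\equiv1$, gives
$$
\|Z_k\|_2^2=\frac m{n_k},\qquad \|Z_k\|_4^4\le\|Z_k\|_2^2\,\frac{m(N+1)}{Nn_k^2}.
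$$
By Hölder's inequality, $\|Z_k\|_1\ge\|Z_k\|_2^3/\|Z_k\|_4^2\ge\sqrt{mN/(N+1)}$.

Let $E_k$ be the orthogonal projection onto the range of $Z_{k-1}$, with $E_0=0$. Let $F_k$ be the projection onto the orthogonal complement of this range in $\ell^2(V_k)$. Since $\operatorname{rank}E_k\le n_k/N$,
$$\|Z_kE_k\|_1\le\sqrt{n_k/N}\,\|Z_k\|_2=\sqrt{m/N}.$$

The projections $F_k+E_{k+1}$, for $0\le k<L$, are mutually orthogonal. The compression of $H$ by $F_k+E_{k+1}$ has off-diagonal blocks $Z_kF_k$ and its adjoint, and zero diagonal blocks. Passing to a block diagonal does not increase the trace norm, so
$$
\|H\|_1\ge2\sum_{k=0}^{L-1}\|Z_kF_k\|_1\ge2L\Big(\sqrt{\tfrac{mN}{N+1}}-\sqrt{\tfrac mN}\Big).
$$
Combining the two bounds on $\|H\|_1$ proves the lemma. ∎

### 3.2 End of the proof of Theorem 1

Take the block diagonal sums
$$P_m^-=\bigoplus_{N\ge1}P(m,N,1),\qquad P_m^+=\bigoplus_{N\ge1}P(m,N,N).$$
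Neither has a four-cycle, and $M(P_m^\pm)=\sqrt m$ by (9).

Each column of $P_m^-$ has $m$ entries, so $\mathfrak s(P_m^-)\le\sqrt m$. Section 2.3, with $\varepsilon\equiv1$, gives $\gamma_2(P_m^-)\ge\sqrt m$.

Lemma 7 gives $\gamma_2(P_m^+)\ge2\sqrt m$, and Section 2.4 gives $\mathfrak s(P_m^+)\le2\sqrt m$. ∎

### 3.3 Proof of Corollary 2

By [DD, Theorem 2.3] we have $m-1<M(P)^2\le m$. Apply Theorem 1 with independent real signs. Some choice of signs gives at least the expected value. The patterns $P_m^\pm$ prove the last assertion. ∎

### 3.4 Proof of Corollary 3

A subgraph of minimum degree $d$ shows that $M(P)^2\ge d/2$. Repeatedly deleting a vertex of degree at most $d$ shows that $M(P)^2\le d$. Theorem 1 with $\varepsilon\equiv1$ now gives both inequalities. By Lemma 7, the constant $2$ is optimal for each $d\ge1$.

For the lower constant, let $q$ be a prime power, and let $P$ be the point–line incidence matrix of a generalised quadrangle of order $(q,q)$. We use the following standard facts [GR, Chapters 5 and 10]:

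* $P$ is an $n\times n$ matrix with $n=(q+1)(q^2+1)$, and it has no four-cycle;
* every row and every column has $q+1$ ones, so $d=q+1$;
* the eigenvalues of $PP^*$ are $(q+1)^2$, which is simple, together with $2q$ and $0$.

Therefore
$$P=\frac{q+1}{n}\mathbf 1\mathbf 1^*+\sqrt{2q}\,W,$$
where $W$ is a partial isometry. Subtracting the mean does not increase the norm of a vector, so the rows and columns of $W$ have norm at most $\sqrt{(q+1)/(2q)}$. The rows of $WW^*$ have the same norms as the rows of $W$. The factorisation $W=(WW^*)W$ then gives
$$
\gamma_2(P)\le\frac1{q^2+1}+\frac{q+1}{\sqrt{2q}}=(1+o(1))\sqrt{d/2}\qquad(q\to\infty).
$$
So the constant $1/\sqrt2$ is optimal. ∎

## 4. Proof of Theorem 4

In this section $0<p<1$, so that $1/p=1+1/r$. The $\varepsilon_{ij}$ are independent uniform real signs, and
$$\Gamma=8^{1/p}/\sqrt{2p}.$$

### 4.1 Sufficiency

Suppose that $S=S_1D_\beta+D_{\beta'}S_2$. The $p$-triangle inequality, Hölder's inequality and $\|T\|_1\le\|T\|_p$ give
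$$
\|S\|_{\mathfrak M_p}^p\le\gamma_2(S_1)^p\|\beta\|_r^p+\gamma_2(S_2)^p\|\beta'\|_r^p. \tag{10}
$$
Every $S$ dominated by $A$ equals $\eta\circ A$ for some $\eta$ with $|\eta_{ij}|\le1$. If (b) holds, apply (10) with $S_1=\eta\circ B$ and $S_2=\eta\circ B'$. This proves that (b) implies (a).

Now let $\alpha$ satisfy (3), and put $\widetilde A=[a_{ij}/\max(\alpha_i,\alpha_j)]$. Then $M(\widetilde A)\le1$, so $\mathfrak s(\widetilde A)\le2$. Split the entries of $S$ according to whether $\alpha_j\ge\alpha_i$. This writes $S=S_1D_{\alpha|_J}+D_{\alpha|_I}S_2$ with $S_1$ and $S_2$ dominated by $\widetilde A$. Since $p/r=1-p$, inequality (10) and concavity give
$$
\|S\|_{\mathfrak M_p}^p\le2^p\big(\|\alpha|_J\|_r^p+\|\alpha|_I\|_r^p\big)\le4^p\|\alpha\|_r^p .
$$
Thus $\mathfrak s_p(A)\le4M_p(A)$, and (c) implies (a).

### 4.2 A Khintchine-type inequality for each row

The noncommutative Khintchine inequality for $p<1$ is due to Pisier and Ricard [PR]. We need an estimate for each row separately. We prove it directly, using the rank-one resolvent identity familiar from random matrix theory.

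**Lemma 8.** *Let $Z=[\varepsilon_{ij}z_{ij}]$ be a finite matrix with deterministic $z_{ij}\ge0$. Suppose that numbers $\sigma_v>0$ satisfy*
$$\mathbb E(|Z^*|^p)_{ii}\le\sigma_i^p,\qquad \mathbb E(|Z|^p)_{jj}\le\sigma_j^p\qquad\text{for all }i,j.$$
*Then for every row $i$,*
$$
\sum_jz_{ij}^2\max(\sigma_i,\sigma_j)^{p-2}\le\Gamma^2\sigma_i^p .
$$
*The symmetric statement holds for every column.*

*Proof.* For $t>0$ put
$$
h_i(t)=\mathbb E\big(ZZ^*(t^2+ZZ^*)^{-1}\big)_{ii},\qquad h_j(t)=\mathbb E\big(Z^*Z(t^2+Z^*Z)^{-1}\big)_{jj}.
$$
For $x\ge0$ we have
$$
\frac{x^2}{t^2+x^2}\le\min\Big(1,\frac{x^2}{t^2}\Big)\le\Big(\frac xt\Big)^p,\qquad
\int_0^\infty\min\Big(1,\frac{x^2}{t^2}\Big)t^{p-1}dt=\frac{2x^p}{p(2-p)} .
$$
By the spectral theorem,
$$
h_v(t)\le(\sigma_v/t)^p,\qquad\int_0^\infty h_v(t)\,t^{p-1}dt\le\frac{2\sigma_v^p}{p(2-p)}. \tag{11}
$$

Put $\kappa=8^{1/p}$. Fix a row $i$ and a number $t\ge\kappa\sigma_i$, and set
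$$J_t=\{j:\kappa\sigma_j\le t\},\qquad b(t)=t^{-2}\sum_{j\in J_t}z_{ij}^2 .$$
By (11), we have $h_i(t)\le1/8$, and $h_j(t)\le1/8$ for $j\in J_t$. We claim that
$$b(t)\le2h_i(t). \tag{12}$$

Let $\xi$ be row $i$ of $Z$, written as a column vector. Let $Z_0$ be $Z$ with that row replaced by zero. Put
$$G=(t^2+Z_0^*Z_0)^{-1},\qquad Q=\xi^*G\xi .$$
Since $Z^*Z=Z_0^*Z_0+\xi\xi^*$, the Sherman–Morrison formula gives
$$
h_i(t)=\mathbb E\,\xi^*(t^2+Z^*Z)^{-1}\xi=\mathbb E\frac Q{1+Q}.
$$

The vector $\xi$ is independent of $G$. Let $\mathbb E_\xi$ denote expectation over the signs in row $i$, and put $Q_0=\mathbb E_\xi Q=\sum_jz_{ij}^2G_{jj}$. The matrix $G$ is real and positive definite, so $G_{jj'}^2\le G_{jj}G_{j'j'}$. Hence
$$
\mathbb E_\xi Q^2=Q_0^2+2\sum_{j\ne j'}z_{ij}^2z_{ij'}^2G_{jj'}^2\le3Q_0^2 .
$$
By Cauchy–Schwarz, $Q_0^2\le\mathbb E_\xi\frac Q{1+Q}\cdot\mathbb E_\xi(Q+Q^2)$. It follows that
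$$
\mathbb E_\xi\frac Q{1+Q}\ge\frac{Q_0}{1+3Q_0}.
$$

Let $Y=\sum_{j\in J_t}z_{ij}^2G_{jj}$. Then $Y\le Q_0$, and $Y\le b(t)$ because $G\le t^{-2}$. Also $G\ge(t^2+Z^*Z)^{-1}$, so $\mathbb EG_{jj}\ge t^{-2}(1-h_j(t))$. Thus $\mathbb EY\ge\frac78b(t)$, and
$$
h_i(t)\ge\mathbb E\frac Y{1+3Y}\ge\frac{\frac78\,b(t)}{1+3b(t)} .
$$
Since $h_i(t)\le1/8$, this gives $\frac78b(t)\le h_i(t)+\frac38b(t)$, which is (12).

Multiply (12) by $t^{p-1}$ and integrate over $t\ge\kappa\sigma_i$. By (11),
$$
\sum_jz_{ij}^2\,\frac{(\kappa\max(\sigma_i,\sigma_j))^{p-2}}{2-p}\le\frac{4\sigma_i^p}{p(2-p)} .
$$
Since $4\kappa^{2-p}/p=\Gamma^2$, this is the assertion for rows. Transposing gives the assertion for columns. ∎

### 4.3 The weights

**Lemma 9.** *Let $A$ be finite, and let $K^p>\mathbb E\|\varepsilon\circ A\|_{\mathfrak M_p}^p$. There are strictly positive probability vectors $(\mu_i)_{i\in I}$ and $(\mu_j)_{j\in J}$ such that $Z=[\varepsilon_{ij}a_{ij}\sqrt{\mu_i\mu_j}]$ satisfies*
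$$
\mathbb E(|Z^*|^p)_{ii}\le K^p\mu_i,\qquad\mathbb E(|Z|^p)_{jj}\le K^p\mu_j\qquad\text{for all }i,j.
$$

*Proof.* The function $f(\mu)=\mathbb E\|Z\|_p^p$ is continuous on the product of the two probability simplices. The matrix $[\sqrt{\mu_i\mu_j}]$ has rank one and norm one, so $f\le\mathbb E\|\varepsilon\circ A\|_{\mathfrak M_p}^p$. Choose $\delta>0$ such that $\max f+\delta(|I|+|J|)\le K^p$. Let $\mu$ maximise
$$f(\mu)+\frac{p\delta}2\sum_v\log\mu_v .$$
All coordinates of $\mu$ are positive.

Fix the column weights and the signs. Then $Z^*Z=\sum_i\mu_iy_iy_i^*$, where the vectors $y_i$ do not depend on the row weights. For positive row weights, this operator is positive definite on the fixed space $\operatorname{span}\{y_i\}$. Hence $\operatorname{Tr}(Z^*Z)^{p/2}$ is a smooth function of the row weights. Taking negative powers on that space, we have
$$
\mu_i\frac{\partial}{\partial\mu_i}\operatorname{Tr}(Z^*Z)^{p/2}=\frac p2\big(Z(Z^*Z)^{p/2-1}Z^*\big)_{ii}=\frac p2(|Z^*|^p)_{ii}.
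$$
The Lagrange condition at the maximum is therefore
$$\mathbb E(|Z^*|^p)_{ii}+\delta=\tau\mu_i,$$
with $\tau$ independent of $i$. Summing over $i$ gives $\tau=f(\mu)+\delta|I|\le K^p$. The columns are treated in the same way. ∎

### 4.4 Necessity

Suppose that $\mathbb E\|\varepsilon\circ A\|_{\mathfrak M_p}^p<K^p<\infty$.

First let $A$ be finite. Take $\mu$ from Lemma 9, and apply Lemma 8 with $z_{ij}=a_{ij}\sqrt{\mu_i\mu_j}$ and $\sigma_v=K\mu_v^{1/p}$. Keeping only the terms with $\mu_j\ge\mu_i$, we obtain
$$
\sum_{j:\,\mu_j\ge\mu_i}a_{ij}^2\,\mu_i\mu_j\,K^{p-2}\mu_j^{1-2/p}\le\Gamma^2K^p\mu_i .
$$
Put $\alpha_v=\Gamma K\mu_v^{1/r}$, so that $\|\alpha\|_r=2^{1/r}\Gamma K=K/c_p$. Since $2-2/p=-2/r$, the last inequality and its analogue for columns become
$$
\sum_{j:\,\alpha_j\ge\alpha_i}\frac{a_{ij}^2}{\alpha_j^2}\le1\quad(i\in I),\qquad
\sum_{i:\,\alpha_i\ge\alpha_j}\frac{a_{ij}^2}{\alpha_i^2}\le1\quad(j\in J).
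$$
Set $b_{ij}=a_{ij}/\alpha_j$ when $\alpha_j\ge\alpha_i$, and $b'_{ij}=a_{ij}/\alpha_i$ when $\alpha_j<\alpha_i$. Let all other entries of $B$ and $B'$ be zero. These nonnegative data satisfy
$$
\begin{gathered}
a_{ij}=b_{ij}\alpha_j+\alpha_ib'_{ij},\qquad b_{ij}b'_{ij}=0,\\
\sup_i\sum_jb_{ij}^2\le1,\qquad\sup_j\sum_ib_{ij}'^2\le1,\qquad\|\alpha\|_r\le K/c_p .
\end{gathered} \tag{13}
$$

If $A$ is infinite, apply this to finite submatrices increasing to $A$. All the resulting numbers are uniformly bounded, so a subsequence converges coordinatewise. By Fatou's lemma the limit satisfies (13), with $\alpha\ge0$.

In both cases (13) gives (b). It also gives
$$a_{ij}^2\le\max(\alpha_i,\alpha_j)^2\,(b_{ij}^2+b_{ij}'^2).$$
Hence (3) holds for every strictly positive sequence that majorises $\alpha$. Such sequences exist with $\ell^r$ quasi-norm arbitrarily close to $\|\alpha\|_r$. Therefore $c_pM_p(A)\le K$. This proves (c), and letting $K$ decrease gives the lower estimate in Theorem 4.

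It remains to show that (a) makes the expectation finite. Under (a), the function $\eta\mapsto\|\eta\circ A\|_{\mathfrak M_p}^p$ on $\ell^\infty(I\times J)$ is finite, lower semicontinuous, subadditive and $p$-homogeneous. By Baire's theorem it is bounded on some ball, and hence on the unit ball. So
$$\mathbb E\|\varepsilon\circ A\|_{\mathfrak M_p}^p\le\mathfrak s_p(A)^p<\infty,$$
and (a) implies both (b) and (c). ∎
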